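\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[The alternate Toeplitz corona theorem]{A short proof of the alternate Toeplitz corona theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the alternate Toeplitz corona theorem of Sawyer and
Wick, which identifies the Corona Property for the kernel multipliers of a
Hilbert function space with the Convex Poisson Property of the space. The
solution of Bezout's equation comes from a single Hahn--Banach extension, in
place of a sequence of minimax problems followed by a passage to the limit.
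Multiplier stability, the Montel property and the topology of the underlying
set are not used. In particular the theorem applies to the Bergman space of
every bounded domain in $\C^{n}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carleson's corona theorem \cite{Car} of 1962 says that Bezout's equation
$\varphi_{1}f_{1}+\cdots+\varphi_{N}f_{N}=1$ has a bounded analytic solution
in the disk whenever the data are bounded, analytic, and jointly bounded away
from zero. A Toeplitz corona theorem converts a problem of this kind into a
Hilbert space estimate. For complete Pick kernels one Hilbert space suffices,
see Ball, Trent and Vinnikov \cite{BaTrVi}. For other kernels one uses a
family of weighted spaces. This was done by Agler and McCarthy \cite{AgMc} on
the bidisc, and by Amar \cite{Amar}, who brought in von Neumann's minimax
theorem, on the ball and polydisc. Amar's method was developed by Trent and
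Wick \cite{TrWi} and by Douglas and Sarkar \cite{DoSa}. Sawyer and Wick
\cite{SaWi} then used it to prove their \emph{alternate Toeplitz corona
theorem} for the kernel multipliers $K_{\cH}$ of a Hilbert function space
$\cH$.

For example, let $\cH$ be the Bergman space of a bounded domain $\Omega$,
with normalized volume measure $dv$ and normalized kernels
$\widetilde{k_{a}}$. The assertion to be proved is that $\varphi\cdot f=1$
has a holomorphic solution with $|f|\leq C$ as soon as, for each convex
combination $W$ of the functions $1$ and $|\widetilde{k_{a}}|^{2}$, it has a
solution $g\in\oplus^{N}\cH$, depending on $W$, with
\begin{equation*}
\int_{\Omega}|g|^{2}\,W\,dv\leq C^{2}.
\end{equation*}

The proof in \cite{SaWi} has four stages. The weighted norms are shown to be
comparable, on the assumption that the kernels are invertible multipliers.
The minimax theorem gives a nearly optimal solution for each finite set of
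points. A Montel property gives a limit of these solutions. Finally,
continuity and semicontinuity assumptions carry the equation and the estimate
from a countable dense set to all of $\Omega$.

Here these stages are replaced by one inequality, (\ref{key}) below, and one
extension of a linear functional. The minimax theorem is of course a relative
of the Hahn--Banach theorem, and the saving comes from the space in which the
extension is made. We use the finitely supported functions on $\Omega$. Any
function multiplies this space, so the kernels need not be multipliers of
$\cH$. Any linear functional on it is a function on $\Omega$, so the
extension is itself the solution, at every point and with the exact constant.
Besides the Hahn--Banach theorem we need only the Cauchy--Schwarz inequality
and the Riesz representation theorem for Hilbert spaces.

The ingredients are classical. Solving linear equations by extending a
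functional is the method of Helly and Hahn for moment problems. Duality in
$H^{\infty}$ interpolation is familiar from Sarason \cite{Sar}. It was
applied to Toeplitz corona problems by Raghupathi and Wick \cite{RaWi} and by
Hamilton and Raghupathi \cite{HaRa}, who factor predual functionals,
interpolate on finite sets and take a weak$^{\ast}$ limit. Szehr and Zarouf
\cite{SzZa} solve interpolation problems in the disk by Hahn--Banach
extension from a span of kernels. Our seminorm (\ref{seminorm}) is modelled
on the weak factorization norms of Coifman, Rochberg and Weiss \cite{CoRoWe}.
What we add is the observation that each decomposition in (\ref{seminorm})
supplies exactly the convex combination to which the hypothesis of
\cite{SaWi} should be applied.

One point in the statement needs care. The equality of constants proved in
\cite{SaWi}, and here, concerns the equation $\varphi\cdot f=1$. As in
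\cite{SaWi}, a general right side $h$ in the algebra $K_{\cH}$ is reached by
multiplying through by $h$, and this costs the norm of multiplication in
$K_{\cH}$. We show by an example that some such loss is unavoidable, even
under all the hypotheses of \cite{SaWi}.

\subsection{Organization of the paper}

Section 2 fixes notation and recalls the standard test for membership in
$\cH$. Section 3 contains the main argument. Both parts of the alternate
Toeplitz corona theorem, Theorem \ref{alternate}, are deduced in Section 4,
which ends with the example just mentioned. Section 5 specializes to spaces
of holomorphic functions. The separate corona theorem on the disk in
\cite[Section 7]{SaWi}, which rests on the $\overline{\partial}$-equation, is
not considered here.

\section{Preliminaries}

\subsection{Hilbert function spaces and kernel multipliers}

Throughout, $\cH$ is a Hilbert space of complex functions on a set $\Omega$
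with continuous point evaluations $f(a)=\langle f,k_{a}\rangle$. We keep the
standing normalization of \cite{SaWi}, namely
\begin{equation*}
1\in\cH\quad\text{and}\quad\|1\|_{\cH}=1.
\end{equation*}
In particular $k_{a}\neq0$. Put $\widetilde{k_{a}}=k_{a}/\|k_{a}\|_{\cH}$ and
\begin{equation*}
\cU\equiv\{1\}\cup\{\widetilde{k_{a}}:a\in\Omega\}.
\end{equation*}

Fix $N\geq1$. On $\C^{N}$ we write $|x|$ for the Euclidean norm and
$x\cdot y=\sum_{\ell}x_{\ell}y_{\ell}$. For any function
$f:\Omega\rightarrow\C^{N}$ let
$\|f\|^{2}=\sum_{\ell}\|f_{\ell}\|_{\cH}^{2}$, with $\|f\|=\infty$ if
$f\notin\oplus^{N}\cH$, and let
\begin{equation*}
\|f\|_{K}\equiv\sup_{u\in\cU}\|uf\|,\qquad
\|f\|_{M}\equiv\sup_{h\in\cH,\ \|h\|_{\cH}=1}\|hf\|.
\end{equation*}
The same notation is used for scalar functions. The \emph{kernel multiplier
space} $K_{\cH}$ and the \emph{multiplier algebra} $M_{\cH}$ consist of the
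scalar functions with $\|f\|_{K}<\infty$ and $\|f\|_{M}<\infty$ respectively.
For vectors, $\|\cdot\|_{K}$ is the norm on $\oplus^{N}K_{\cH}$ and
$\|\cdot\|_{M}$ is the column norm on $\oplus^{N}M_{\cH}$ used in
\cite{SaWi}.

A \emph{convex weight} $(\mathbf{u},\theta)$ is a finite list
$u_{1},\ldots,u_{J}\in\cU$ together with positive numbers
$\theta_{1},\ldots,\theta_{J}$ of sum $1$. We set
\begin{equation*}
\|g\|_{\mathbf{u},\theta}^{2}\equiv\sum_{j=1}^{J}\theta_{j}\|u_{j}g\|^{2}.
\end{equation*}
These are the norms of the convex shifted spaces $\cH^{\mathbf{a},\theta}$ of
\cite{SaWi}, written with zero terms omitted and repetitions allowed.

\subsection{Finitely supported functions}

Let $X$ be the vector space of finitely supported functions
$\xi:\Omega\rightarrow\C^{N}$. For $\xi\in X$ and an arbitrary function
$f:\Omega\rightarrow\C^{N}$ put
\begin{equation*}
[f,\xi]\equiv\sum_{z\in\Omega}f(z)\cdot\xi(z),\qquad
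k_{\xi}\equiv\sum_{z\in\Omega}\overline{\xi(z)}\,k_{z}\in\oplus^{N}\cH.
\end{equation*}
Clearly $[uf,\xi]=[f,u\xi]$ for every scalar function $u$. Every linear
functional $\Lambda$ on $X$ has the form $[f,\cdot\,]$: take
$f_{\ell}(z)=\Lambda(\delta_{z}e_{\ell})$, where $\delta_{z}$ is the
indicator function of $\{z\}$ and $e_{\ell}$ is the $\ell$th coordinate
vector. The following lemma is standard, see e.g. \cite[Chapter 3]{PaRa}.

\begin{lemma}
\label{test}Let $f:\Omega\rightarrow\C^{N}$ and $0\leq C<\infty$. Then
$\|f\|\leq C$ if and only if $|[f,\xi]|\leq C\|k_{\xi}\|$ for all $\xi\in X$.
\end{lemma}

\begin{proof}
For $f\in\oplus^{N}\cH$ we have $[f,\xi]=\langle f,k_{\xi}\rangle$, which
gives necessity. Conversely, the inequality makes
$k_{\xi}\mapsto\overline{[f,\xi]}$ a well defined linear functional of norm
at most $C$ on a subspace of $\oplus^{N}\cH$. The Riesz theorem, in the
closure of that subspace, gives $F$ with $\|F\|\leq C$ and
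$[f,\xi]=\langle F,k_{\xi}\rangle=[F,\xi]$ for all $\xi$. Hence $f=F$.
\end{proof}

\section{Kernel multiplier solutions of Bezout's equation}

When $h=1$, condition (2) below is the \emph{convex Poisson condition} of
\cite{SaWi}, and the theorem is the characterization in
\cite[Section 3]{SaWi} with its additional hypotheses removed.

\begin{theorem}
\label{Bezout}Let $\varphi:\Omega\rightarrow\C^{N}$ and
$h:\Omega\rightarrow\C$ be any functions, and let $C>0$. The following are
equivalent.

\begin{enumerate}
\item There is $f\in\oplus^{N}K_{\cH}$ with $\varphi\cdot f=h$ and
$\|f\|_{K}\leq C$.

\item For every convex weight $(\mathbf{u},\theta)$ there is
$g\in\oplus^{N}\cH$ with $\varphi\cdot g=h$ and
$\|g\|_{\mathbf{u},\theta}\leq C$.
\end{enumerate}
\end{theorem}

We use the Hahn--Banach theorem in its usual form \cite[Theorem 3.3]{Rud}: a
linear functional on a subspace of a complex vector space, bounded in modulus
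by a seminorm on the space, has a linear extension to the whole space with
the same bound.

\begin{proof}
If (1) holds, then $g=f$ satisfies (2) for every convex weight.

Assume (2). For $\xi\in X$ define
\begin{equation}
p(\xi)\equiv\inf\Big\{\sum_{j=1}^{J}\|k_{\xi_{j}}\|:\
\xi=\sum_{j=1}^{J}u_{j}\xi_{j},\ \ J\geq1,\ u_{j}\in\cU,\ \xi_{j}\in X\Big\}.
\label{seminorm}
\end{equation}
This is finite because $1\in\cU$, and it is a seminorm because decompositions
can be scaled and added.

Let $\lambda:\Omega\rightarrow\C$ be finitely supported, and let
$\lambda\varphi=\sum_{j}u_{j}\xi_{j}$ be any decomposition as in
(\ref{seminorm}). Take any numbers $t_{j}>\|k_{\xi_{j}}\|$, put
$t=\sum_{j}t_{j}$ and $\theta_{j}=t_{j}/t$, and let $g$ be given by (2) for
this $(\mathbf{u},\theta)$. By Lemma \ref{test} and the Cauchy--Schwarz
inequality,
\begin{equation}
\Big|\sum_{z}\lambda(z)h(z)\Big|=\big|[g,\lambda\varphi]\big|
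=\Big|\sum_{j}[u_{j}g,\xi_{j}]\Big|
\leq t\sum_{j}\theta_{j}\|u_{j}g\|
\leq t\,\|g\|_{\mathbf{u},\theta}\leq Ct.
\label{key}
\end{equation}
The infimum of all such $t$ is $p(\lambda\varphi)$. Therefore
\begin{equation*}
\Lambda(\lambda\varphi)\equiv\sum_{z}\lambda(z)h(z)
\end{equation*}
is a well defined linear functional on the subspace of $X$ formed by the
functions $\lambda\varphi$, and $|\Lambda|\leq Cp$ there. Extend $\Lambda$ to
$X$ with the same bound, and write $\Lambda=[f,\cdot\,]$.

The choice $\lambda=\delta_{z}$ gives $\varphi(z)\cdot f(z)=h(z)$ for every
$z\in\Omega$. For $u\in\cU$ and $\xi\in X$ we have
\begin{equation*}
\big|[uf,\xi]\big|=|\Lambda(u\xi)|\leq Cp(u\xi)\leq C\|k_{\xi}\|,
\end{equation*}
so $\|uf\|\leq C$ by Lemma \ref{test}. Thus $\|f\|_{K}\leq C$.
\end{proof}

\section{The alternate Toeplitz corona theorem}

\subsection{The corona properties}

The following notions are taken from \cite[Section 4]{SaWi}.

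\begin{definition}
\label{properties}Let $c,C>0$. Suppose that $\varphi:\Omega\rightarrow\C^{N}$
satisfies $|\varphi(z)|\geq c$ for all $z\in\Omega$. Call $\varphi$ a
\emph{$K$-datum} if $\|\varphi\|_{K}\leq1$, and an \emph{$M$-datum} if
$\|\varphi\|_{M}\leq1$. With constants $c,C$:

\begin{enumerate}
\item $K_{\cH}$ has the \emph{Corona Property} if for every $K$-datum
$\varphi$ there is $f$ with $\varphi\cdot f=1$ and $\|f\|_{K}\leq C$. The
Corona Property for $M_{\cH}$ is defined in the same way, with $M$ in place
of $K$.

\item $\cH$ has the \emph{Convex Poisson Property} if for every $K$-datum
$\varphi$ and every convex weight $(\mathbf{u},\theta)$ there is
$g\in\oplus^{N}\cH$ with $\varphi\cdot g=1$ and
$\|g\|_{\mathbf{u},\theta}\leq C$.

\item $\cH$ has the \emph{Baby Corona Property} if for every $M$-datum
$\varphi$ and every $h\in\cH$ there is $F\in\oplus^{N}\cH$ with
$\varphi\cdot F=h$ and $\|F\|\leq C\|h\|$.
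\end{enumerate}
\end{definition}

The form of the Corona Property with a general right side is treated in
Subsection \ref{general}.

\begin{definition}
$\cH$ has the \emph{Invertible Multiplier Property} if for every convex
weight $(\mathbf{u},\theta)$ there is a function $w$ with $w,1/w\in M_{\cH}$
such that $\|g\|_{\mathbf{u},\theta}=\|wg\|$ for all $g\in\cH$.
\end{definition}

The identity then holds for $g\in\oplus^{N}\cH$ as well, and the scalar
choice $g=1$ shows that $\|w\|=1$.

\subsection{Statement and proof}

Sawyer and Wick state the next theorem for multiplier stable spaces of
continuous functions that have the Montel property and for which $K_{\cH}$ is
an algebra.

\begin{theorem}
\label{alternate}Let $\cH$ be a Hilbert function space on a set $\Omega$ with
$\|1\|_{\cH}=1$, and let $c,C>0$.

\begin{enumerate}
\item $K_{\cH}$ has the Corona Property with constants $c,C$ if and only if
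$\cH$ has the Convex Poisson Property with constants $c,C$.

\item Assume also that $\cH$ has the Invertible Multiplier Property and that
$M_{\cH}=K_{\cH}$ isometrically.

\begin{enumerate}
\item If $M_{\cH}$ has the Corona Property with constants $c,C$, then $\cH$
has the Baby Corona Property with constants $c,C$.

\item If $\cH$ has the Baby Corona Property with constants $c,C$, then
$M_{\cH}$ has the Corona Property with constants $c,C\sqrt{N}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{Bezout} with $h=1$, applied to each $K$-datum.

Part (2) follows as in \cite{SaWi}. Let $\varphi$ be an $M$-datum. For (a),
if $\varphi\cdot f=1$ and $\|f\|_{M}\leq C$, then $F=hf$ satisfies
$\varphi\cdot F=h$ and $\|F\|\leq C\|h\|$.

For (b), let $(\mathbf{u},\theta)$ be a convex weight and let $w$ be its
invertible multiplier. The Baby Corona Property gives $F$ with
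$\varphi\cdot F=w$ and $\|F\|\leq C$. Then $g=F/w\in\oplus^{N}\cH$ satisfies
$\varphi\cdot g=1$ and $\|g\|_{\mathbf{u},\theta}=\|F\|\leq C$. So Theorem
\ref{Bezout} gives $f$ with $\varphi\cdot f=1$ and $\|f\|_{K}\leq C$, and
\begin{equation*}
\|f\|_{M}^{2}\leq\sum_{\ell=1}^{N}\|f_{\ell}\|_{M}^{2}
=\sum_{\ell=1}^{N}\|f_{\ell}\|_{K}^{2}\leq NC^{2}.\qedhere
\end{equation*}
\end{proof}

\subsection{General right sides}
\label{general}

In \cite[Section 4.1]{SaWi} the Corona Property of an algebra $\mathcal{A}$
is phrased as the solvability of $\varphi\cdot f=h$, with
$\|f\|_{\oplus^{N}\mathcal{A}}\leq C\|h\|_{\mathcal{A}}$, for every
$h\in\mathcal{A}$. It is then reduced to the case $h=1$ by multiplication.
Since $\|1\|_{K}=\|1\|_{M}=1$, this form implies that of Definition
\ref{properties} with the same constants.

In the other direction, if $\varphi\cdot f=1$ then $\varphi\cdot(hf)=h$.
Since $\|hf\|_{M}\leq\|h\|_{M}\|f\|_{M}$, the two forms agree for $M_{\cH}$,
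and part (2) of Theorem \ref{alternate} holds unchanged for either. If
$K_{\cH}$ is an algebra, there is a constant $A=A(\cH,N)$ with
\begin{equation}
\|hf\|_{K}\leq A\|h\|_{K}\|f\|_{K},\qquad
h\in K_{\cH},\ f\in\oplus^{N}K_{\cH}.
\label{product}
\end{equation}
Indeed, these are Banach spaces with continuous point evaluations, so
multiplication is separately continuous by the closed graph theorem and
jointly continuous by uniform boundedness. Thus the Convex Poisson Property
with constants $c,C$ gives the Corona Property for all right sides with
constants $c,AC$. For Bergman and Hardy spaces $A=1$, see Section 5.

The factor $A$ cannot simply be dropped. Let $\Omega=\{1,2\}$, write scalar
functions as pairs of values, and set
\begin{equation*}
\|f\|^{2}=|f(1)|^{2}+\tfrac{1}{2}|f(1)-f(2)|^{2}.
\end{equation*}
The kernels are $k_{1}=(1,1)$ and $k_{2}=(1,3)$. They do not vanish, every
function is a multiplier, and $\cH$ has finite dimension. So all the
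hypotheses of part (1) in \cite{SaWi} hold, with the discrete topology on
$\Omega$. Expanding gives
$\|\widetilde{k_{2}}f\|^{2}=|f(2)|^{2}+\frac{1}{2}|f(1)-f(2)|^{2}$, and
hence, for scalars and vectors alike,
\begin{equation*}
\|f\|_{K}^{2}=\max\{|f(1)|^{2},|f(2)|^{2}\}+\tfrac{1}{2}|f(1)-f(2)|^{2}.
\end{equation*}
For a $K$-datum $\varphi$, the function $f=\overline{\varphi}/|\varphi|^{2}$
solves $\varphi\cdot f=1$. The identity
$\big|x/|x|^{2}-y/|y|^{2}\big|=|x-y|/(|x||y|)$ shows that
\begin{equation*}
\|f\|_{K}=\frac{\|\varphi\|_{K}}{|\varphi(1)|\,|\varphi(2)|}\leq c^{-2}.
\end{equation*}
So the Convex Poisson Property holds with $c^{2}=\frac{2}{3}$ and
$C=\frac{3}{2}$. Now take $\psi=c\,(1,e^{i\pi/3})$,
$\varphi=(\psi,0,\ldots,0)$ and $h=\overline{\psi}$. Then $|\varphi|=c$ and
$\|\varphi\|_{K}=\|h\|_{K}=1$. Every solution of $\varphi\cdot f=h$ has
$f_{1}=(1,e^{-2\pi i/3})$, and so
$\|f\|_{K}^{2}\geq\frac{5}{2}>\frac{9}{4}=C^{2}\|h\|_{K}^{2}$. The equality
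of constants in part (1) must therefore be understood for the right side $1$.

\section{Bergman, Hardy and Besov-Sobolev spaces in $\C^{n}$}

Part (1) of Theorem \ref{alternate} leaves nothing to be checked about the
kernel. It applies directly to each Besov-Sobolev space
$B_{2}^{\sigma}(\mathbb{B}_{n})$, normalized so that $\|1\|=1$. For bounded
analytic functions it gives the following, in which the kernels may have
zeros or be unbounded.

\begin{corollary}
\label{domains}Let $\cH$ be the Bergman space of a bounded domain
$\Omega\subset\C^{n}$, or the Hardy space of a polydisc or of a bounded
domain $\Omega$ with $C^{2}$ boundary, with the measure normalized to have
mass one. Give $\oplus^{N}H^{\infty}(\Omega)$ the norm $\sup_{\Omega}|f|$.
Then $H^{\infty}(\Omega)$ has the Corona Property with constants $c,C$ if and
only if $\cH$ has the Convex Poisson Property with constants $c,C$.
\end{corollary}

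\begin{proof}
Elements of $K_{\cH}\subset\cH$ are holomorphic. If $f$ is bounded and
holomorphic, then $\|uf\|\leq\sup_{\Omega}|f|$ for every unit vector
$u\in\cH$. Conversely, if $\|f\|_{K}<\infty$, then
\begin{equation*}
|f(a)|^{2}=\sum_{\ell=1}^{N}
\big|\langle\widetilde{k_{a}}f_{\ell},\widetilde{k_{a}}\rangle\big|^{2}
\leq\|\widetilde{k_{a}}f\|^{2}\leq\|f\|_{K}^{2},\qquad a\in\Omega.
\end{equation*}
Thus $\oplus^{N}K_{\cH}=\oplus^{N}H^{\infty}(\Omega)$ isometrically,
(\ref{product}) holds with $A=1$, and Theorem \ref{alternate} applies.
\end{proof}

\begin{remark}
A recent preprint of Pan, Wang and Yu \cite{PaWaYu} presents counterexamples
to the corona theorem, with two generators, on the ball and the polydisc in
every dimension $n\geq2$. Granting that result, which is not used above,
Corollary \ref{domains} shows that the Bergman and Hardy spaces of these
domains fail the Convex Poisson Property.
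\end{remark}

\end{document}
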